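\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\lpw}{lpw}
\DeclareMathOperator{\ltw}{ltw}
\DeclareMathOperator{\rtw}{rtw}

\title{\MakeUppercase{A Tight Bound on the Stack Number of Graphs of Bounded Row Treewidth}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dujmović, Morin, and Yelle (2020) bounded stack number in terms of layered pathwidth and asked what happens for layered treewidth. Leung (2023) showed that stack number is unbounded even for the strong product of a tree and a path, and Dujmović and Frati (2018) gave an $O(\log n)$ upper bound. We determine the order of growth for products. For every fixed $k\ge2$, the largest stack number of an $n$-vertex subgraph of the strong product of a treewidth-$k$ graph and a path is $\Theta(\log n/\log\log n)$. Both the lower and the upper bound are new. The lower bound also shows that the $O(\ell\log n)$ bound of Dujmović and Frati for layered treewidth $\ell$ is optimal up to a factor $O(\log\log n)$ whenever $3\le\ell\le\log n$. For the product of a tree and a path we prove a lower bound of $\Omega(\sqrt{\log n/\log\log n})$.
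\end{abstract}

\section{Introduction}

Planar graphs, and many of their generalizations, are subgraphs of the strong product of a bounded-treewidth graph and a path \cite{planar,nonminor}. This structure is measured by row treewidth and, more loosely, by layered treewidth. It is the reason these graphs have queue layouts with a bounded number of queues.

Its effect on stack layouts is less well understood. Dujmović, Morin, and Yelle \cite{dmy} showed that bounded layered \emph{pathwidth} gives bounded stack number, and they raised the problem of bounding the stack number for layered treewidth. Pupyrev \cite[Open Problem~1]{pupyrev} asked the corresponding question for row treewidth. Leung \cite{leung} showed that no constant bound holds in either setting. This article determines how many stacks such products need. We first define the terms involved.

\subsection{Layered Treewidth and Row Treewidth}

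Graphs are finite and simple, and logarithms are binary unless a base is shown. A \emph{tree decomposition} of $G$ assigns a \emph{bag} of vertices to each node of a tree, so that each edge lies in some bag and the bags containing any one vertex form a non-empty subtree. The \emph{treewidth} $\tw(G)$ is the least $k$ for which $G$ has a tree decomposition with bags of size at most $k+1$.

A \emph{layering} partitions $V(G)$ into a sequence of layers so that the ends of each edge lie in equal or consecutive layers. The \emph{layered treewidth} $\ltw(G)$ is the least $\ell$ for which $G$ has a layering and a tree decomposition with at most $\ell$ vertices of each layer in each bag \cite{layered}. Requiring the tree to be a path gives the \emph{layered pathwidth} $\lpw(G)$ \cite{bannister}.

The \emph{strong product} $H\boxtimes H'$ has vertex set $V(H)\times V(H')$. Two distinct vertices are adjacent when, in each coordinate, they are equal or adjacent. We write $P_p$ for the path $1,\ldots,p$ and call $V(H)\times\{i\}$ \emph{layer $i$} of $H\boxtimes P_p$. The \emph{row treewidth} $\rtw(G)$ is the least $k$ for which $G$ is isomorphic to a subgraph of $H\boxtimes P$ for some path $P$ and some $H$ with $\tw(H)\le k$. The definitions give $\ltw(G)\le\rtw(G)+1$, but row treewidth is not bounded by any function of layered treewidth \cite{bose}.

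\subsection{Linear Layouts}

Fix a total order $\prec$ on $V(G)$. Edges $xy$ and $x'y'$ \emph{cross} if $x\prec x'\prec y\prec y'$, and they \emph{nest} if $x\prec x'\prec y'\prec y$. A set of pairwise crossing edges is a \emph{twist}, and a set of pairwise nested edges is a \emph{rainbow}.

An \emph{$s$-stack layout} consists of such an order and a partition of $E(G)$ into $s$ \emph{stacks}, none of which contains two crossing edges. The \emph{stack number} $\sn(G)$ is the least such $s$. An $s$-stack layout has no twist of more than $s$ edges. A \emph{$q$-queue layout} is defined in the same way, with nesting in place of crossing. An order supports a $q$-queue layout if and only if it has no rainbow of more than $q$ edges \cite{hr}.

An \emph{interval} is a set of vertices that are consecutive in $\prec$. We write $A\prec B$ if every vertex of $A$ precedes every vertex of $B$. For disjoint sets $A$ and $B$, an \emph{$A$--$B$ edge} has one end in each.

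\subsection{Summary of (Old and New) Results}

Table~\ref{summary} lists the earlier bounds and the ones proved here.

\begin{table}[ht]
\centering
\begin{tabular}{|l@{\hspace{1.5em}}l|}\hline
\multicolumn{2}{|l|}{Stack Number versus Layered Width}\\ \hline
$\sn(G)\le4\lpw(G)$ & \cite{dmy}\\
$\sn(G)=O(\ltw(G)\log n)$ & \cite{df}\\
$\exists G:\ \ltw(G)\le\ell,\ \sn(G)=\Omega(\ell\log n/\log\log n)$, for $3\le\ell\le\log n$ & \textbf{Theorem~\ref{lower}}\\ \hline
\multicolumn{2}{l}{}\\ \hline
\multicolumn{2}{|l|}{Stack Number versus Row Treewidth}\\ \hline
$\sn$ is unbounded on graphs with $\rtw(G)=1$ & \cite{leung}\\
$\exists G:\ \rtw(G)\le k,\ \sn(G)=\Omega(k\log n/\log\log n)$, for $2\le k\le\log n$ & \textbf{Theorem~\ref{lower}}\\
$\rtw(G)\le k\Rightarrow\sn(G)=O(k2^k\log n/\log\log n)$ & \textbf{Theorem~\ref{upper}}\\
$\exists G:\ \rtw(G)=1,\ \sn(G)=\Omega(\sqrt{\log n/\log\log n})$ & \textbf{Theorem~\ref{trees}}\\ \hline
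\end{tabular}
\caption{Bounds on the stack number of an $n$-vertex graph $G$.}
\label{summary}
\end{table}

The first lower bound for a family with bounded queue number is due to Dujmović, Eppstein, Hickingbotham, Morin, and Wood \cite{dehmw}, who used the Cartesian product of a star and a triangulated grid. Eppstein et al.\ \cite{eppstein} then treated the strong product of three paths. Both constructions have three factors. Leung \cite{leung} reached two factors by showing, with Ramsey arguments, that a triangulated product of a tree and a path has unbounded stack number. To our knowledge, no polylogarithmic lower bound was known for bounded row treewidth or bounded layered treewidth. Our first result is a nearly logarithmic one.

\begin{thm}\label{lower}
For every sufficiently large $n$ and every integer $k$ with $2\le k\le\log n$, there is an $n$-vertex graph $G$ with $\rtw(G)\le k$, hence $\ltw(G)\le k+1$, and
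\[ \sn(G)\ge\frac{k\log n}{300\log\log n}. \]
\end{thm}

For $k=2$, the graph is the strong product of a path with a forest plus a dominating vertex.

In the other direction, Dujmović and Frati \cite{df} proved that $\sn(G)=O(\ltw(G)\log n)$. For products, the same order follows from \cite{dmy} or \cite{pupyrev}, since an $n$-vertex graph of treewidth $k$ has pathwidth $O(k\log n)$. Our second result shows that this bound can be improved for products, by exactly the factor that Theorem~\ref{lower} leaves open.

\begin{thm}\label{upper}
For all $k\ge1$ and $n\ge4$, every $n$-vertex graph $G$ with $\rtw(G)\le k$ has
\[ \sn(G)=O\left(k2^k\,\frac{\log n}{\log\log n}\right). \]
\end{thm}

\begin{cor}
For every fixed $k\ge2$, the maximum stack number of an $n$-vertex graph of row treewidth at most $k$ is $\Theta(\log n/\log\log n)$.
\end{cor}

The method of Theorem~\ref{lower} also gives a short proof of a quantitative version of Leung's result for the strong product.

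\begin{thm}\label{trees}
For every integer $s\ge2$, there are a tree $T$ and a path $P$ such that $\sn(T\boxtimes P)>s$ and $T\boxtimes P$ has $2^{O(s^2\log s)}$ vertices. Consequently, there are $n$-vertex graphs of row treewidth $1$, and layered treewidth at most $2$, with stack number $\Omega(\sqrt{\log n/\log\log n})$.
\end{thm}

\section{Proof of Theorem~\ref{lower}}

As in \cite{dehmw,leung}, we attach many copies of a triangulated graph to a common path and use a connectivity argument in the spirit of the Hex lemma. We replace the Ramsey step by two counting lemmas. They produce one copy in which the edges between two intervals separate the first layer from the last. We then walk down the tree underlying that copy. At each step the two intervals shrink, and we collect edges that cross everything found later.

The first lemma is a special case of a lemma of Eppstein et al.\ \cite{eppstein} on intersecting triangles.

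\begin{lem}\label{triangles}
Let $I$ be an interval in an $s$-stack layout of $G$. Then $G$ has at most $s^3$ pairwise vertex-disjoint triangles $abc$ with $a\prec I$, $b\in I$, and $I\prec c$.
\end{lem}

\begin{proof}
Otherwise two of these triangles, $abc$ and $a'b'c'$, have their corresponding edges in the same stacks. We may assume that $b\prec b'$. Since $ab$ and $a'b'$ do not cross, $a'\prec a$. Since $bc$ and $b'c'$ do not cross, $c'\prec c$. But then $a'\prec a\prec c'\prec c$, so $ac$ and $a'c'$ cross.
\end{proof}

\begin{lem}\label{hub}
Fix an $s$-stack layout of $G$, where $s\ge1$. Let $\{a_1\},\ldots,\{a_p\},R_1,\ldots,R_p$ be pairwise disjoint sets of vertices such that $a_i$ is adjacent to every vertex of $R_i$. Then $V(G)$ can be partitioned into at most $p+1$ intervals, each of which meets at most $4s$ of the sets $R_i$.
\end{lem}

\begin{proof}
Scan the vertices in order, and close the current interval as soon as it meets $4s$ of the sets $R_i$. This gives $c$ closed intervals and at most one other interval. For each closed interval $I$ and each $R_i$ that meets $I$, choose one edge from $a_i$ to $R_i\cap I$. In total $4sc$ edges are chosen.

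Place the vertices on a line, and draw the chosen edges of one stack above the line without crossings. For each closed interval $I$, add a point below the line and join it to those ends of the drawn edges that lie in $I\cap\bigcup_iR_i$. This creates no crossing, because the intervals are disjoint. Each such end lies on exactly one chosen edge. Suppressing these ends therefore gives a simple bipartite plane graph whose vertices are the $c$ new points and $a_1,\ldots,a_p$. This graph has at most $2(c+p)$ edges. Summing over the stacks gives $4sc\le2s(c+p)$, so $c\le p$.
\end{proof}

In the next three lemmas, $\Gamma=U\boxtimes P_p$, where $U$ is a connected chordal graph and $p\ge2$. A \emph{traversal} of $\Gamma$ is a path from layer $1$ to layer $p$, so it meets every layer. A \emph{barrier} of $\Gamma$ is an inclusion-minimal set of edges that meets every traversal. Lemmas~\ref{parity} and~\ref{barrier} are an instance of a standard cycle-space argument; see Timár \cite{timar}.

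\begin{lem}\label{parity}
If $F\subseteq E(\Gamma)$ contains an even number of edges of every triangle of $\Gamma$, then it contains an even number of edges of every cycle of $\Gamma$.
\end{lem}

\begin{proof}
It suffices to show that every cycle is a sum of triangles modulo $2$. Call the edges $(v,i)(v,i+1)$ \emph{vertical}. Adding one triangle replaces an edge $(u,i)(v,i+1)$ with $u\ne v$ by $(u,i)(v,i)$ and a vertical edge. Adding two triangles replaces an edge $(u,i+1)(v,i+1)$ by $(u,i)(v,i)$ and two vertical edges.

These operations turn any cycle into an edge set in which all degrees are even and every edge is vertical or lies in layer $1$. This set has no vertical edge, since one with the largest $i$ would have an end of degree $1$. So it is a sum of cycles of layer $1$, which induces a copy of $U$. Splitting along chords shows that every cycle of $U$ is a sum of triangles.
\end{proof}

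\begin{lem}\label{barrier}
Let $F$ be a barrier of $\Gamma$.
\begin{enumerate}
\item[(a)] Every triangle of $\Gamma$ has zero or two edges in $F$.
\item[(b)] For every partition of $F$ into non-empty sets $F_1$ and $F_2$, some triangle of $\Gamma$ has an edge in $F_1$ and an edge in $F_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X$ and $Y$ be the sets of vertices reachable in $\Gamma-F$ from layer $1$ and from layer $p$, respectively. These sets are disjoint. By minimality, each $e\in F$ is the only edge of $F$ on some traversal, so $e$ is an $X$--$Y$ edge. In particular, no edge of $F$ lies inside layer $1$ or inside layer $p$. Those layers are connected, so $X$ and $Y$ induce connected subgraphs of $\Gamma-F$. No edge of the connected graph $\Gamma$ leaves $X\cup Y$. Hence $X$ and $Y$ partition $V(\Gamma)$, and $F$ is the set of all $X$--$Y$ edges. This proves (a).

If (b) fails, then by (a) every triangle has zero or two edges in $F_1$. Take one edge of $F_1$ and one of $F_2$, and join their ends by a path in $X$ and a path in $Y$. The resulting cycle has exactly one edge in $F_1$, contradicting Lemma~\ref{parity}.
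\end{proof}

Now suppose that $\Gamma$ is a subgraph of a graph $G$ whose vertices are ordered. For intervals $A\prec B$, an \emph{$(A,B)$-barrier} is a barrier of $\Gamma$ that consists of $A$--$B$ edges. Given a partition of $V(G)$ into intervals, a triangle is \emph{split} if its vertices lie in three different intervals.

\begin{lem}\label{start}
Suppose that $V(G)$ is partitioned into intervals so that no triangle of $\Gamma$ is split and no traversal of $\Gamma$ lies in a single interval. Then $\Gamma$ has an $(A,B)$-barrier for two of these intervals $A\prec B$.
\end{lem}

\begin{proof}
The edges of $\Gamma$ between different intervals meet every traversal, so they include a barrier $F$. Choose intervals $A\prec B$ such that the set $F_1$ of $A$--$B$ edges in $F$ is non-empty. A triangle with an edge in $F_1$ is not split, so all its vertices lie in $A\cup B$. It therefore has no edge in $F\setminus F_1$. By Lemma~\ref{barrier}(b), $F=F_1$.
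\end{proof}

Let $T_{d,h}$ be the rooted tree in which every non-leaf node has $d$ children and every leaf is at distance $h$ from the root. Identify $V(K_m)$ with $\{1,\ldots,m\}$. The graph $T_{d,h}\boxtimes K_m$ is connected and chordal, and it has treewidth at most $2m-1$.

The following lemma is the main step. The closest earlier statement is a theorem of Pupyrev \cite[Theorem~3]{pupyrev}: if one layer of $H\boxtimes P$ entirely precedes the next in an $s$-stack layout, then $H$ has pathwidth at most $2s^3$. Our hypothesis on the layout is weaker, and for wide trees our bound is linear in the height.

\begin{lem}\label{descent}
Let $s,m\ge1$, $p\ge2$, $h\ge0$, and $d\ge3mp(s^3+1)$. Fix an $s$-stack layout of a graph $G$ that contains $\Gamma=(T_{d,h}\boxtimes K_m)\boxtimes P_p$. If $\Gamma$ has an $(A,B)$-barrier, then $\Gamma$ contains a twist of more than $hm/4$ edges, all of them $A$--$B$ edges.
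\end{lem}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{lower}]
For integers $1\le m\le s$, set
\[ p=4s+1,\qquad d=3mp(s^3+1),\qquad h=\lceil4s/m\rceil. \]
Let $H$ consist of $d$ disjoint copies of $T_{d,h}\boxtimes K_m$ and one more vertex $a$ adjacent to all the others. Let $G=H\boxtimes P_p$. Then $\rtw(G)\le\tw(H)\le2m$.

Suppose that $G$ has an $s$-stack layout. Apply Lemma~\ref{hub} with $a_i=(a,i)$ and with $R_i$ equal to the rest of layer $i$. This gives a partition into at most $p+1$ intervals. By Lemma~\ref{triangles}, applied to each interval, any family of vertex-disjoint split triangles has at most $(p+1)s^3<d$ members. The graph $G-\{a_1,\ldots,a_p\}$ consists of $d$ disjoint copies of $(T_{d,h}\boxtimes K_m)\boxtimes P_p$, so one copy $\Gamma$ has no split triangle.

A traversal of $\Gamma$ meets all $p>4s$ of the sets $R_i$, so it does not lie in a single interval. Lemmas~\ref{start} and~\ref{descent} now give a twist of more than $hm/4\ge s$ edges, which is impossible. Hence $\sn(G)>s$.

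It remains to choose the parameters. We have $d\le30s^5$ and $h+2\le7s/m$, so
\[ |V(G)|\le p\,(2md^{h+1}+1)\le d^{h+2}\le(30s^5)^{7s/m}. \]
Given $n$ and $k$, take $m=\lfloor k/2\rfloor\ge k/3$ and $s=\lfloor m\log n/(100\log\log n)\rfloor$. For large $n$ we have $m\le s\le\log^2n$, and thus $\log(30s^5)\le11\log\log n$. It follows that
\[ \log|V(G)|\le77(s/m)\log\log n\le\log n. \]
Add isolated vertices until there are exactly $n$. The resulting graph has row treewidth at most $k$ and stack number at least $s+1\ge k\log n/(300\log\log n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{descent}]
We use induction on $h$. Let $F$ be an $(A,B)$-barrier of $\Gamma$. If $h=0$, then any edge of $F$ is the required twist, so assume that $h\ge1$.

Let $v$ be the root of $T_{d,h}$. For each child $w$ of $v$, let $\Gamma_w$ be the copy of $(T_{d,h-1}\boxtimes K_m)\boxtimes P_p$ given by the subtree rooted at $w$. Every traversal of $\Gamma_w$ is a traversal of $\Gamma$, so $F$ contains a barrier $F_w$ of $\Gamma_w$. Let $A_w\subseteq A$ and $B_w\subseteq B$ be the smallest intervals for which $F_w$ is an $(A_w,B_w)$-barrier. We claim that
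\begin{equation}\label{ply}
\text{each vertex $z$ of $G$ lies in $A_w\cup B_w$ for at most $s^3+1$ children $w$.}
\end{equation}

Reversing the order exchanges the roles of $A$ and $B$, so it suffices to consider $z\in A$. At most one $\Gamma_w$ contains $z$. Consider any other child $w$ with $z\in A_w$. Partition the edges of $F_w$ according to whether their end in $A$ precedes or follows $z$. Both classes are non-empty, by the minimality of $A_w$. By Lemma~\ref{barrier}(b), some triangle of $\Gamma_w$ has an edge in each class. These two edges have different ends in $A$, so they share their end in $B$. Thus the triangle has one vertex in the interval $I=\{x\in A:z\prec x\}$, one before $I$, and one after $I$. The triangles obtained from different children are vertex-disjoint, so Lemma~\ref{triangles} proves \eqref{ply}.

For each child $w$, the path $(w,1,1),(w,1,2),\ldots,(w,1,p)$ is a traversal of $\Gamma_w$, so it contains an edge $e_w\in F_w$. By the pigeonhole principle, there are an index $i$ and a set $W$ of children with
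\[ |W|\ge d/(p-1)>3m(s^3+1) \]
such that $e_w=(w,1,i)(w,1,i+1)$ for every $w\in W$.

Each of the $m$ vertices $(v,1,i),\ldots,(v,m,i)$ is adjacent to both ends of $e_w$ for every $w\in W$. By Lemma~\ref{barrier}(a), applied to $F$, each of these $m$ vertices is an end of an edge of $F$, and so lies in $A\cup B$. Reversing the order if necessary, we may assume that a set $Q$ of at least $m/2$ of them lies in $A$.

For $w\in W$, let $b_w\in B_w$ be the end of $e_w$ in $B$. These vertices are distinct, and each is adjacent to all of $Q$. Let $Z^-$ consist of the first $m$ of them, and let $Z^+$ consist of the last $m$. The set $Q\cup Z^-\cup Z^+$ has at most $3m$ vertices. By \eqref{ply}, there is $x\in W$ such that $A_x\cup B_x$ avoids this set. In particular $b_x\notin Z^-\cup Z^+$, so $Z^-\prec b_x\prec Z^+$. Since $B_x$ is an interval containing $b_x$, we obtain
\[ Z^-\prec B_x\prec Z^+. \]

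Some $r\ge m/4$ vertices $u_1\prec\cdots\prec u_r$ of $Q$ lie on the same side of $A_x$. Choose $z_1\prec\cdots\prec z_r$ from $Z^-$ if the $u_j$ precede $A_x$, and from $Z^+$ if they follow $A_x$. Then
\begin{align*}
&u_1\prec\cdots\prec u_r\prec A_x\prec z_1\prec\cdots\prec z_r\prec B_x,\qquad\text{or}\\
&A_x\prec u_1\prec\cdots\prec u_r\prec B_x\prec z_1\prec\cdots\prec z_r.
\end{align*}
In either case, the $A$--$B$ edges $u_1z_1,\ldots,u_rz_r$ cross one another and cross every $A_x$--$B_x$ edge. By induction, $\Gamma_x$ contains a twist of more than $(h-1)m/4$ edges between $A_x$ and $B_x$. Adding the edges $u_jz_j$ to it completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{upper}}

We lay out the layers of $H\boxtimes P$ one after another, reversing every second one, as in \cite{dmy,pupyrev}. Pupyrev \cite[Theorem~1]{pupyrev} identified the property of $H$ that this requires. We include the short proof.

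\begin{lem}[Pupyrev]\label{snake}
If one order $\prec$ of $V(H)$ supports both an $s$-stack layout and a $q$-queue layout of $H$, then $\sn(H\boxtimes P)\le s+4q+2$ for every path $P$.
\end{lem}

\begin{proof}
List the layers consecutively, ordering odd layers by $\prec$ and even layers by its reverse. The edges inside layers fit in $s$ stacks. If $i\ne j$ have the same parity, then no edge between layers $i$ and $i+1$ crosses an edge between layers $j$ and $j+1$. So it suffices to place the edges $(u,i)(v,i+1)$, for a single $i$, in $2q+1$ stacks.

Two such edges $(u,i)(v,i+1)$ and $(u',i)(v',i+1)$ cross only if, after possibly exchanging them, $u\prec u'$ and $v'\prec v$. Hence the edges with $u=v$ form one stack. Among the edges with $u\prec v$, a crossing pair comes from a nested pair of edges of $H$, so $q$ stacks suffice. The same holds for the edges with $v\prec u$.
\end{proof}

The logarithmic bound in \cite{pupyrev} takes both $s$ and $q$ to be the pathwidth of $H$. The next lemma trades stacks for queues. It uses a recursion with branching factor $t$, in which the cost of $t$ is paid only once and each level of the recursion adds a number of queues that is independent of $t$.

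\begin{lem}\label{tradeoff}
Let $k\ge1$ and $t\ge2$ be integers, and let $H$ be a graph with at most $n$ vertices and $\tw(H)\le k$. Then some order of $V(H)$ supports both
\begin{enumerate}
\item a stack layout with at most $(2k+2)(t+2k+3)$ stacks, and
\item a queue layout with at most $(4k+5)(2^k-1)(1+\log_tn)$ queues.
\end{enumerate}
\end{lem}

This lemma implies Theorem~\ref{upper} as follows. Let $G$ be an $n$-vertex subgraph of $H\boxtimes P$ with $\tw(H)\le k$. After deleting unused vertices, $H$ has at most $n$ vertices. Take $t=\lceil\sqrt{\log n}\rceil$, so that $\log_tn\le2\log n/\log\log n$. Lemmas~\ref{snake} and~\ref{tradeoff} give
\[ \sn(G)=O\left(k^2+k\sqrt{\log n}+k2^k\frac{\log n}{\log\log n}\right)=O\left(k2^k\frac{\log n}{\log\log n}\right). \]

The proof of Lemma~\ref{tradeoff} uses two ingredients. One is Wiechert's theorem \cite{wiechert} that every graph of treewidth at most $k$ has a $(2^k-1)$-queue layout. The other is the following standard separator argument. For $C\subseteq V(H)$, let $\partial C$ be the set of vertices outside $C$ that have a neighbour in $C$. We identify components with their vertex sets.

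\begin{lem}\label{separator}
Let $\tw(H)\le k$ and $t\ge2$, and let $C\subseteq V(H)$ be non-empty with $|\partial C|\le2k+2$. Then there is $S\subseteq C$ with $|S|\le(2k+2)(t+2k+2)$ such that every component $D$ of $H[C\setminus S]$ has $|D|\le|C|/t$ and $|\partial D|\le2k+2$.
\end{lem}

\begin{proof}
Root a tree decomposition of $H$ with bags of size at most $k+1$. Assign each vertex of $C$ to the highest node whose bag contains it. As long as possible, mark a lowest node whose remaining subtree has more than $|C|/t$ assigned vertices, and discard that subtree. This marks fewer than $t$ nodes. In the original tree, every component formed by unmarked nodes now has at most $|C|/t$ assigned vertices.

For each vertex of $\partial C$, also mark one node whose bag contains it. Finally, mark the lowest common ancestor of every pair of marked nodes. This at most doubles the number of marked nodes and makes the marked set closed under lowest common ancestors. So at most $2(t+2k+2)$ nodes are marked, and every component of unmarked nodes is adjacent to at most two marked nodes, one above it and one below it.

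Let $M$ be the union of the marked bags, and let $S=M\cap C$. Since $\partial C\subseteq M$, every component $D$ of $H[C\setminus S]$ is a component of $H-M$. All bags that meet $D$ therefore lie in one component of unmarked nodes. Thus $|D|\le|C|/t$, and $\partial D$ is contained in the at most two marked bags adjacent to that component.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{tradeoff}]
We define a hierarchy of \emph{parts}, starting with $V(H)$. For each part $C$, let $S(C)$ be the set given by Lemma~\ref{separator}. The components of $H[C\setminus S(C)]$ are the \emph{children} of $C$, and they are parts as well. The sets $S(C)$ partition $V(H)$. Every part $C$ has $|\partial C|\le2k+2$, and every chain of parts under inclusion has at most $1+\log_tn$ members.

Let $H_C$ be obtained from $H[C]$ by contracting each child of $C$ to a single vertex. Since $H_C$ is a minor of $H$, it has a queue layout with $q_0=2^k-1$ queues. Let $<_C$ be the order of this layout. We order $C$ as follows. First list $S(C)$ according to $<_C$. Then list the children of $C$ according to $<_C$, ordering each child recursively. Let $\prec$ be the resulting order of $V(H)$.

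Every part $C$ is an interval that begins with $S(C)$. Different children of a part are non-adjacent, so each vertex of $\partial C$ lies in $S(C')$ for some proper ancestor $C'$ of $C$, and therefore precedes $C$. Say that an edge $xy$ with $x\prec y$ \emph{belongs} to the part $C$ with $x\in S(C)$. By the preceding remark, $y\in C$.

\emph{Stacks.} As in \cite{gh,dmy}, we colour the vertices and give each edge the colour of its first end. Process the vertices in the order $\prec$, and give each $x\in S(C)$ a colour not used by any earlier vertex of $S(C)\cup\partial C$. This needs at most $(2k+2)(t+2k+3)$ colours.

Suppose that edges $xy$ and $x'y'$ satisfy $x\prec x'\prec y\prec y'$, and that $x'y'$ belongs to $C$. Then $x',y'\in C$, so $y\in C$ and $x\in C\cup\partial C$. If $x\in C$, then $x\in S(C)$, because $x\prec x'$. In both cases $x$ and $x'$ have different colours. Hence each colour class of edges is a stack.

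\emph{Queues.} Consider a rainbow. The parts to which its edges belong are intervals, and they all contain the ends of its innermost edge. These parts therefore form a chain. So it suffices to show that at most $(4k+5)q_0$ edges of the rainbow belong to any one part $C$.

At most $q_0$ of these edges have both ends in $S(C)$, since $\prec$ agrees with $<_C$ on $S(C)$. The others join $S(C)$ to children of $C$. Suppose that they meet $r$ different children. The edges of a rainbow are vertex-disjoint, so each child $D$ meets at most $|\partial D|\le2k+2$ of them. Keeping one edge for each of the $r$ children gives edges $x_1D_1,\ldots,x_rD_r$ of $H_C$ with
\[ x_1<_C\cdots<_Cx_r\qquad\text{and}\qquad D_r<_C\cdots<_CD_1. \]
With respect to $<_C$, those with $x_j<_CD_j$ form a rainbow, and so do those with $D_j<_Cx_j$. Hence $r\le2q_0$. In total, at most $q_0+2q_0(2k+2)=(4k+5)q_0$ edges of the rainbow belong to $C$.
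\end{proof}

\section{Proof of Theorem~\ref{trees}}

In the proof of Theorem~\ref{lower}, the dominating vertex ensured that no traversal lies in a single interval. A tree has no such vertex, and we compensate with a much longer path. Set
\[ h=4s,\qquad p=(8s)^{2h+2},\qquad d=3p(s^3+1), \]
and let $G=T_{d,h+1}\boxtimes P_p$. Then $\log|V(G)|=O(h\log d)=O(s^2\log s)$.

Suppose that $G$ has an $s$-stack layout. Let $a$ be the root of the tree. Apply Lemma~\ref{hub} with $a_i=(a,i)$ and $R_i=\{(w,i):w\text{ is a child of }a\}$. Since $(p+1)s^3<d$, Lemma~\ref{triangles} gives a child $w$ of $a$ whose subtree yields a copy $\Gamma$ of $T_{d,h}\boxtimes P_p$ with no split triangle. Each interval of the partition contains at most $4s$ vertices of the path $\pi=(w,1),\ldots,(w,p)$.

For each interval $I$, call the components of $\Gamma[I\cap V(\Gamma)]$ \emph{pieces}. Let $J$ be the simple graph obtained from $\Gamma$ by contracting every piece. We claim that $J$ is a tree.

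Let $X$ and $Y$ be adjacent pieces, which necessarily lie in different intervals. Consider a triangle of $\Gamma$ with an $X$--$Y$ edge. Its third vertex lies in the interval of $X$ or in that of $Y$, and it has a neighbour in both pieces. It therefore lies in $X\cup Y$. So every triangle has zero or two $X$--$Y$ edges. By Lemma~\ref{parity}, no cycle of $\Gamma$ has exactly one $X$--$Y$ edge. Since pieces are connected, a cycle of $J$ through the edge $XY$ would give such a cycle of $\Gamma$. This proves the claim.

Now suppose that a traversal of $\Gamma$ lies in a single interval, and thus in a single piece $X$. The traversal meets layer $i$ in a vertex at distance at most $h$ from $(w,i)$. So every piece that meets $\pi$ is within distance $h$ of $X$ in $J$. The path $\pi$ therefore traces out a subtree $J'$ of $J$ with diameter at most $2h$. Each piece contains at most $4s$ vertices of $\pi$, so $J'$ has maximum degree at most $8s$. Hence $J'$ has at most $(8s)^{2h+1}$ nodes, and
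\[ p\le4s\,(8s)^{2h+1}<p, \]
a contradiction.

Thus Lemma~\ref{start} applies to $\Gamma$, and Lemma~\ref{descent} with $m=1$ gives a twist of more than $h/4=s$ edges. This contradiction shows that $\sn(G)>s$. The last statement of the theorem follows by taking $s$ to be a small constant times $\sqrt{\log n/\log\log n}$ and adding isolated vertices. \qed

\section{Conclusions}

For every fixed row treewidth $k\ge2$, the worst-case stack number is $\Theta(\log n/\log\log n)$. Theorem~\ref{upper} applies to every class with a product structure theorem, including those of \cite{nonminor}. Theorem~\ref{lower} shows that any better bound for such a class must use more than its row treewidth.

Three gaps remain. First, we have not determined the order of growth for layered treewidth. For fixed $\ell\ge3$ it lies between $\Omega(\log n/\log\log n)$ and $O(\log n)$. The proof of Theorem~\ref{upper} uses the same queue layouts in every layer, and so it depends on the product structure. Second, for row treewidth $1$ the answer lies between $\Omega(\sqrt{\log n/\log\log n})$ and $O(\log n/\log\log n)$. Third, the coefficient of $\log n/\log\log n$ for row treewidth $k$ lies between $\Omega(k)$ and $O(k2^k)$. The exponential factor enters only through the queue number of graphs of treewidth $k$.

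\end{document}
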